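\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def \KK {{\mathbb K}}
\def \Zset {{\mathbb Z}}
\def \Rset {{\mathbb R}}
\def \Cset {{\mathbb C}}
\def \TT {{\mathcal T}}
\def \DD {{\mathcal D}}
\def \OO {{\mathcal O}}
\def \GG {{\mathcal G}}
\def \Ga {\Gamma}
\def \La {\Lambda}
\def \ga {\gamma}
\def \om {\omega}
\def \sig {\sigma}
\def \ol {\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\charr}{char}

\begin{document}
\title[Wild birational automorphisms of quantum tori]
{Wild birational automorphisms of quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

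\begin{abstract}
We prove that the division algebra of fractions of every simple one-parameter quantum torus of rank at least four has automorphisms which are not products of mutations, monomial automorphisms and inner automorphisms. This holds over all base fields. In characteristic zero, adding all automorphisms of degree at most any fixed bound still gives a proper subgroup. The same results hold for the birational symplectomorphisms of algebraic tori of dimension at least four.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Quantum algebras tend to have few automorphisms when the deformation parameter is not a root of unity. Yakimov traced this to a rigidity property of quantum tori, and used it to prove the Andruskiewitsch--Dumas conjecture on $\mathcal{U}_q^+(\mathfrak{g})$ \cite{Y1} and the Launois--Lenagan conjecture on the quantum matrices $R_q[M_n]$ \cite{Y2}. His rigidity theorem concerns automorphisms which take the generators of a quantum torus to Laurent polynomials. When denominators are allowed, the mutations of quantum cluster algebras provide further automorphisms, and the strongest rigidity one can hope for is that they account for everything. We show that they do not, and that in characteristic zero no family of bounded degree makes up the difference.

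Let $\KK$ be a field and let $q \in \KK^*$ have infinite order. Fix a nondegenerate skew-symmetric form $\om \colon \Ga \times \Ga \to \Zset$ on the lattice $\Ga = \Zset^N$ with basis $e_1, \ldots, e_N$. The quantum torus $\TT$ has generators $X_1^{\pm 1}, \ldots, X_N^{\pm 1}$ and relations
\[
X_i X_j = q^{\om(e_i, e_j)} X_j X_i .
\]
Put $X^a = X_1^{a_1} \cdots X_N^{a_N}$ and $\DD = \Fract(\TT)$. For a primitive vector $\ga \in \Ga$, let $\ga^\vee$ be the primitive element of $\Ga^*$ which is a positive multiple of $\om(\ga, \cdot)$. Besides its inner automorphisms, the $\KK$-algebra $\DD$ has the {\em monomial} automorphisms
\[
X_i \mapsto c_i X^{A e_i}, \qquad c_i \in \KK^*, \; A \in \Aut(\Ga, \om),
\]
and, for every primitive $\ga$ and $f \in \KK(t)^*$, the {\em elementary} automorphism
\[
X^a \mapsto X^a \; \; \mbox{if} \; \ga^\vee(a) = 0, \qquad
X^a \mapsto X^a f(X^\ga) \; \; \mbox{if} \; \ga^\vee(a) = 1 .
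\]
The mutations are the elementary automorphisms with $f = (1+ct)^{-1}$. An automorphism is {\em tame} if it is a product of inner, monomial and elementary ones, and {\em wild} otherwise. It has {\em degree at most $r$} if it takes each $X_i$ to a fraction $ab^{-1}$ of polynomials of degree at most $r$ in $X_1, \ldots, X_N$.

\begin{problem}
\label{prob}
Is every automorphism of $\DD$ tame?
\end{problem}

For $N=2$ the problem goes back to Alev--Dumas \cite{AD} and Artamonov--Cohn \cite{AC}, and it is stated in these terms in \cite[\S 2.1.2]{Fr}. Artamonov \cite{Ar} studied tori of higher rank with multiplicatively independent parameters, where mutations do not occur. Problem \ref{prob} has a semiclassical version for the field $\KK(\Ga) = \KK(X_1, \ldots, X_N)$ with the Poisson bracket $\{X^a, X^b\} = \om(a,b) X^{a+b}$, that is, for the birational symplectomorphisms of a torus. Kontsevich \cite{Ko} considered the tame ones in connection with his quantization conjecture. Blanc \cite{Bl} proved that all of them are tame when $N=2$ and $\KK = \Cset$.

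Since $N$ is even, the following theorems cover all $N \neq 2$.

\begin{theorem}
\label{tq}
Let $N \geq 4$.

{\rm (i)} The algebra $\DD$ has an automorphism all of whose nonzero powers are wild.

{\rm (ii)} If $\charr \KK = 0$, then for every $r$ the tame automorphisms and the automorphisms of degree at most $r$ together generate a proper subgroup of $\Aut \DD$.
\end{theorem}

\begin{theorem}
\label{tp}
If $N \geq 4$ and $\charr \KK = 0$, then both statements hold for the group of Poisson automorphisms of $\KK(\Ga)$.
\end{theorem}

Theorem \ref{tq} applies to $\Fract (R_q[M_n])$ for all $n \geq 3$. Indeed, by \cite{Ca} and \cite[Theorem 3.4]{LL} this is, over its center, an algebra of the form $\DD$ with $N = n^2 - n$.

The wild automorphisms are explicit. On the torus with symplectic form $d \log x \wedge d \log y + d \log z \wedge d \log w$ put
\begin{equation}
\label{HS}
H = x + xy + x^{-1}, \qquad S = \begin{pmatrix} H & -1 \\ 1 & 0 \end{pmatrix}.
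\end{equation}
Consider the birational map which fixes $H$ and $z$, divides $w$ by $\det (1 + z S^d)$, and acts on $x$ by the M\"obius transformation with matrix $(1 + z S^d)^d$. It is symplectic, and it is wild for all $d \geq 4$.

Part (ii) is an analog of the theorem of Hudson and Pan on Cremona groups of rank at least three, see \cite{Pa}. Their argument uses contracted hypersurfaces of unbounded genus, and our obstruction is of a different kind. The closest earlier example is Zhou's variety with two inequivalent cluster structures \cite{Zh}. It rules out the mutations of one fixed seed, whereas a tame factorization may use every direction $\ga$ and every coefficient. The key step of our proof controls this freedom. It also gives a criterion for tameness in all ranks (Theorem \ref{tcrit}): a Poisson automorphism is tame if and only if it is a cluster transformation of the seed formed by its own base locus. For surfaces, compare \cite{HK}.

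We use the interpretation of seeds as blow-ups due to Gross, Hacking and Keel \cite{GHK}, and theorems of Cao and Li \cite{CL} which are related to Muller's restriction of scattering diagrams to subquivers \cite{Mu}. The examples are assembled from the Baxter operator of the $q$-Toda chain, in the form given by Schrader and Shapiro \cite{SS}. The passage from quantum to Poisson tori is by reduction to roots of unity, as in \cite{BK,Ko}.

Section \ref{prelim} collects the facts we need on tori and cluster algebras. The criterion is proved in Section \ref{tame}, Theorem \ref{tp} in Section \ref{pois}, and Theorem \ref{tq} in Section \ref{quant}.

\section{Tori and cluster algebras}
\label{prelim}

\subsection{}
\label{2.1}
We write $[b]_+ = \max(b,0)$. Over a field $\kappa$ of any characteristic, the monomial and elementary automorphisms of the commutative field $\kappa(\Ga)$ are defined by the formulas of the introduction, and the group they generate is called tame. For $Y = c X^\ga$ with $\ga$ primitive, $\mu_Y$ denotes the mutation with $f = (1+ct)^{-1}$, in either $\DD$ or $\kappa(\Ga)$. In the commutative case
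\[
\mu_Y(X^a) = X^a (1+Y)^{-\ga^\vee(a)} .
\]
If $\kappa$ is algebraically closed, every tame automorphism of $\kappa(\Ga)$ is a product of mutations and a monomial automorphism.

A total order on the group $\Ga$ defines the lowest term of a nonzero element of $\DD$ or $\kappa(\Ga)$. Lowest terms are multiplicative.

\begin{lemma}
\label{llow}
Let $\sig$ be an automorphism of $\DD$, a monomial or elementary automorphism of $\kappa(\Ga)$, or a Poisson automorphism of $\kappa(\Ga)$ with $\charr \kappa = 0$. Denote by $Aa$ the exponent of the lowest term of $\sig(X^a)$. Then $A \in \Aut(\Ga, \om)$.
\end{lemma}

\begin{proof}
The map $A$ is additive. For a monomial automorphism the claim is clear, and for an elementary one $Aa = a + j \ga^\vee(a) \ga$ with $j \in \Zset$. In the other cases, compare lowest terms in the commutation relation, or the bracket, of $\sig(X^a)$ and $\sig(X^b)$. This gives $\om(Aa,Ab) = \om(a,b)$, and then $\det A = \pm 1$ because $\om$ is nondegenerate.
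\end{proof}

\subsection{}
\label{2.2}
Our reference for cluster algebras is \cite{FZ}. Let $B = (b_{ij})_{i,j \in I}$ be a skew-symmetrizable matrix. Consider the cluster algebra with initial cluster $(\xi_i)$ and principal coefficients $(\eta_i)$. Every cluster variable has the form $\xi^g F(\hat\eta)$, where $\hat\eta_j = \eta_j \prod_i \xi_i^{b_{ij}}$, $g$ is its $g$-vector and $F$ is its $F$-polynomial. Every seed also has $Y$-variables, which are initially $Y_j = \eta_j$ and mutate by
\begin{equation}
\label{Ymut}
Y_k' = Y_k^{-1}, \qquad Y_j' = Y_j Y_k^{[b_{kj}]_+} (1+Y_k)^{-b_{kj}} \quad (j \neq k).
\end{equation}
In terms of the exchange matrix, $c$-vectors and $F$-polynomials of the current seed, \cite[Propositions 3.13 and 5.1]{FZ} give
\begin{equation}
\label{Fmut}
Y_j = \eta^{c_j} \prod_i F_i^{b_{ij}}, \qquad
F_k F_k' = \eta^{[-c_k]_+} (1+Y_k) \prod_i F_i^{[-b_{ik}]_+} .
\end{equation}
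The {\em cone} of a cluster is the cone in $\Rset^I$ spanned by its $g$-vectors. Parts (i) and (ii) of the next theorem are from \cite{GHKK} and \cite{GSV}. Parts (iii) and (iv) are from \cite{CL}, where (iv) is called the enough $g$-pairs property.

\begin{theorem}
\label{tcl}
{\rm (i)} The $F$-polynomials have nonnegative coefficients and constant term $1$. Cluster variables are determined by their $g$-vectors, the $g$-vectors of a cluster form a basis of $\Zset^I$, and the cones of the clusters generate a fan.

{\rm (ii)} A seed is determined by its cluster up to relabeling.

{\rm (iii)} Two clusters are connected by a sequence of mutations which leaves their common variables untouched.

{\rm (iv)} For $J \subseteq I$, the coordinate projection $\Rset^I \to \Rset^J$ maps the cone of each cluster into the cone of a cluster for the submatrix $B_J = (b_{ij})_{i,j \in J}$.
\end{theorem}

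The cluster in (iv) is unique, since the projected cone has nonempty interior.

\begin{lemma}
\label{lpure}
The $F$-polynomial of a noninitial cluster variable contains a term $\eta_j^m$ with $m \geq 1$.
\end{lemma}

\begin{proof}
By Theorem \ref{tcl} (i), its $g$-vector has a coordinate $g_j<0$. Express $\xi^g F(\hat\eta)$ in the cluster mutated at $j$, where $\xi_j$ is a monomial times $1 + \hat\eta_j$. The result is a Laurent polynomial in this cluster and a polynomial in $\eta$. Setting $\eta_i = 0$ for $i \neq j$, we see that $1 + \eta_j$ divides the corresponding specialization of $F$, which is nonzero.
\end{proof}

If $\theta \in \Zset^I$ satisfies $\sum_i \theta_i b_{ij} = 0$ for all $j$, then $\deg \xi_i = \theta_i$, $\deg \eta_i = 0$ defines a grading. All exchange relations are homogeneous, and a cluster variable with $g$-vector $g$ has degree $\langle g, \theta \rangle$.

\section{Tame automorphisms and cluster mutations}
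\label{tame}

\subsection{}
\label{3.1}
In this section $L$ is an algebraically closed field. Let $M_0 \subset L(\Ga)^*$ be the group of all $cX^a$. A {\em chart} is the image $M$ of $M_0$ under an $L$-automorphism of $L(\Ga)$, with the form $\om$ transported to $M/L^*$. The {\em prime divisors of $M$} are the valuations of the prime divisors of the torus whose coordinate ring is spanned by $M$. A {\em position} of $M$ is an element $Y \in M$ whose class in $M/L^*$ is primitive. It defines a homomorphism $Y^\vee \colon M \to \Zset$. The mutation of $M$ at $Y$ is the chart
\[
M' = \{ X (1+Y)^{-Y^\vee(X)} \mid X \in M \}.
\]
The positions of $M$ and $M'$ are matched by the bijection
\begin{equation}
\label{bij}
P \mapsto P' = P \, Y^{[b]_+} (1+Y)^{-b}, \qquad b = Y^\vee(P).
\end{equation}
It fixes $Y$ and $Y^{-1}$. Mutation at $Y^{-1}$ takes $M'$ back to $M$ and inverts \eqref{bij}.

A finite family $(Y_i)$ of positions, possibly with repetitions, has the skew-symmetrizable matrix $b_{ij} = Y_i^\vee(Y_j)$. To mutate the family at $k$ means to mutate the chart at $Y_k$ and to apply \eqref{Ymut}. The classes of the $Y_j$ then change by $\ga_k' = -\ga_k$ and $\ga_j' = \ga_j + [b_{kj}]_+ \ga_k$, so that
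\[
b_{ij}' = b_{ij} + b_{ik} [b_{kj}]_+ + [-b_{ik}]_+ b_{kj} \qquad (i,j \neq k).
\]
This is the usual matrix mutation. By induction, \eqref{Fmut} remains valid when the $\eta_i$ are specialized to the positions of the original family, and the specialized $F$-polynomials are nonzero.

For a position $P$ and $j \in \Zset$, complete $P$ to a basis $P, Z_2, \ldots, Z_N$ of $M$ modulo $L^*$. Let $\nu_{P,j}$ be the monomial valuation in the coordinates $1+P, Z_2, \ldots, Z_N$ with weights
\[
\nu_{P,j}(1+P) = 1, \qquad \nu_{P,j}(Z_i) = j P^\vee(Z_i).
\]
It does not depend on the basis. We have $\nu_{P,j} = \nu_{P^{-1},-j}$, and $\nu_{P,0}$ is the prime divisor $1+P=0$. For $j \geq 1$ the valuation determines $P$ and $j$. Geometrically it arises from $j$ successive blow-ups, starting with the locus $1+P=0$ in a toric boundary divisor.

For an automorphism $\phi$ of $L(\Ga)$, define its {\em base seed} as follows. A position $P$ of $M_0$ is included $j$ times if $j \geq 1$ is maximal such that $\nu_{P,j}$ is a prime divisor of $\phi(M_0)$. It is omitted if there is no such $j$. This is a finite family, since two charts share all but finitely many prime divisors.

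\begin{theorem}
\label{tcrit}
Assume that $\charr L = 0$. A Poisson automorphism $\phi$ of $L(\Ga)$ is tame if and only if some sequence of mutations of its base seed carries $M_0$ to $\phi(M_0)$.
\end{theorem}

The proof is in \S \ref{3.3}. The results of \S \ref{3.2} hold in every characteristic.

\subsection{}
\label{3.2}
Let $M'$ be the mutation of $M$ at $Y$, and mark with a prime the valuations defined by $M'$.

\begin{lemma}
\label{lval}
We have $\nu_{Y,j} = \nu'_{Y,j-1}$ for all $j \in \Zset$. If $P \neq Y^{\pm 1}$ and $j \geq 1$, then $\nu_{P,j} = \nu'_{P',j}$ and
\[
\nu_{P,j}(1+Y) = \min(0, j P^\vee(Y)).
\]
Every prime divisor of $M$ other than $\nu_{Y,0}$ is a prime divisor of $M'$.
\end{lemma}

\begin{proof}
The first and last statements follow from the formula for $M'$. Put $\nu = \nu_{P,j}$. Choose $\epsilon = \pm 1$ with $\nu(Y^\epsilon) \geq 0$. The map $X \mapsto X(1+Y^\epsilon)^{-Y^\vee(X)}$ is a form-preserving isomorphism $M \to M'$. It takes $P$ to $P'$, because $Y^\vee(P)$ and $P^\vee(Y)$ have opposite signs or are both zero. Let $Z_i'$ be the image of $Z_i$. We must show that $1+P', Z_2', \ldots, Z_N'$ have the same values as the old coordinates and have algebraically independent initial forms.

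If $\nu(Y^\epsilon) > 0$, then $Z_i'$ and $Z_i$ have the same initial form. The initial form of $1+P'$ differs from that of $1+P$ at most by a multiple of a monomial in the initial forms of the $Z_i$. If $\nu(Y) = 0$, then $P' = P$, and the residue $\ol{Y}$ is not $-1$ since $Y \neq P^{\pm 1}$. The initial forms of the $Z_i$ get multiplied by powers of $1 + \ol{Y}^{\epsilon}$. This substitution fixes $\ol{Y}$, so it is invertible. The formula for $\nu(1+Y)$ follows in both cases.
\end{proof}

A {\em path} is a finite sequence of mutations of charts, at arbitrary positions. We turn paths into sequences of cluster mutations by the following rule. Place on every position of the first chart an infinite {\em stack} of {\em nodes}, numbered $1, 2, \ldots$ from the top. When the chart is mutated at $Y$, move the top node of the stack at $Y$ to the top of the stack at $Y^{-1}$, and then transport all stacks by \eqref{bij}. Retracing a path restores the stacks.

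Whenever finitely many paths are under discussion, we fix a finite set $I$ of nodes which contains all the nodes that get moved. The positions of these nodes change by \eqref{Ymut}. Thus each path defines a sequence of mutations in the cluster algebra of their matrix, and each node of $I$ carries a cluster variable.

\begin{proposition}
\label{pstack}
Consider a path from $M$ to $\widetilde{M}$.

{\rm (i)} Every prime divisor of $M$ is either a prime divisor of $\widetilde{M}$ or equals $\nu_{P,j}$ for a position $P$ of $\widetilde{M}$ and some $j \geq 1$. Let $j(P)$ be the largest $j$ which occurs for $P$, and put $j(P) = 0$ if there is none.

{\rm (ii)} Suppose that a node ends at $P$ and is not among the top $j(P)$ nodes there. Then its cluster variable belongs to the cluster at the beginning of the path.
\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{lval} by induction.

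For (ii), take $F$-polynomials with respect to the seed at $M$. Let $f_i$ be the $F$-polynomial of the node $i$, evaluated at the positions of the nodes in $M$. It is a regular function on the torus of $M$. Fix a prime divisor $\nu$ of $M$. We claim that the following holds at every stage of the path. If $\nu$ is a prime divisor of the current chart, then $\nu(f_i) = 0$ for all $i$. If $\nu = \nu_{P,j}$ with $j \geq 1$, then $\nu(f_i) = 1$ for the top $j$ nodes at $P$, and $\nu(f_i) = 0$ for all other nodes.

Let $k$ be the node moved by the next mutation, at $Y$. By \eqref{Fmut},
\[
\nu(f_k') = -\nu(f_k) + \nu(1+Y) + \sum_i [-b_{ik}]_+ \nu(f_i).
\]
Suppose that $\nu$ is a prime divisor of the current chart. Then $\nu(f_k') = \nu(1+Y)$. This vanishes unless $\nu = \nu_{Y,0} = \nu'_{Y^{-1},1}$, in which case it equals $1$. Suppose that $\nu = \nu_{P,j}$ with $j \geq 1$. The sum over $i$ equals $j[-P^\vee(Y)]_+$, and there are three cases.
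\begin{itemize}
\item If $P \neq Y^{\pm 1}$, then $\nu(f_k') = 0$ by Lemma \ref{lval}.
\item If $P = Y$, then $\nu(f_k) = 1$, $\nu(f_k') = 0$ and $\nu = \nu'_{P,j-1}$.
\item If $P = Y^{-1}$, then $\nu(f_k) = 0$, $\nu(f_k') = 1$ and $\nu = \nu'_{P,j+1}$.
\end{itemize}
In each case this agrees with the movement of the stacks, which proves the claim.

For a node $i$ as in (ii), the function $f_i$ therefore has no zeros, so $f_i \in M$. It remains to exclude cancellations in the evaluation of $F_i$. Let $w \colon M/L^* \to \Rset$ be an injective homomorphism and $\nu_w$ its monomial valuation. By induction, $\nu_w$ is injective modulo $L^*$ on every chart of the path. Hence $\nu_w(1+Y) = \min(0, \nu_w(Y))$ at every step, and the numbers $\nu_w(f_k)$ satisfy the tropicalization of the recursion \eqref{Fmut}. Since $F_i$ has nonnegative coefficients, $\nu_w(f_i)$ is the minimum of the values of $\nu_w$ on the evaluated monomials of $F_i$. The same holds for $-w$, and $\nu_w(f_i) + \nu_{-w}(f_i) = 0$. So all monomials of $F_i$ have the same value, which is $0$ because one of them is $1$. No power $\eta_j^m$ with $m \geq 1$ has this value. By Lemma \ref{lpure}, the cluster variable of $i$ is an initial one. By the separation formula \cite[Corollary 6.3]{FZ}, this conclusion holds for every choice of coefficients.
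\end{proof}

From now on we use principal coefficients at $M_0$.

\begin{corollary}
\label{cchart}
{\rm (i)} The cluster at the end of a path from $M_0$ to $M$ depends only on $M$. We call it the cluster of $M$.

{\rm (ii)} If $\tau$ and $\sig$ are tame and $\sig$ has degree at most $r$, then the clusters of $\tau(M_0)$ and $\tau\sig(M_0)$ share all but at most $2Nr$ of their variables.
\end{corollary}

\begin{proof}
For (i), take two paths from $M_0$ to $M$. Start at the end of the first, retrace it, and follow the second. For this closed path all $j(P)$ vanish, so the two clusters agree.

For (ii), suppose that a prime divisor $\nu$ of $\tau(M_0)$ equals $\nu_{P,j}$ in the chart $\tau\sig(M_0)$. Then $j \leq \sum_i |\nu(\tau\sig(X_i))|$. Each $\sig(X_i)$ has at most $2r$ zeros and poles on the torus, counted with multiplicity. Hence $\sum_P j(P) \leq 2Nr$.
\end{proof}

\subsection{}
\label{3.3}
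{\em Proof of Theorem \ref{tcrit}}. A sequence of mutations carries $M_0$ to $\tau(M_0)$ for some tame $\tau$. If this chart is $\phi(M_0)$, then $\tau^{-1}\phi$ is a Poisson automorphism preserving $M_0$, so it is monomial.

Conversely, let $\phi$ be tame, and choose a path from $M_0$ to $\phi(M_0)$. Include in $I$ some nodes whose positions generate $M_0/L^*$. Mutations preserve this generating property. Identify the base seed with the appropriate top nodes of the stacks on $M_0$. By Proposition \ref{pstack}, applied to the reversed path, the initial variables of all other nodes belong to the cluster of $\phi(M_0)$. By Theorem \ref{tcl} (iii), this cluster can be reached by mutating only the nodes of the base seed. By Theorem \ref{tcl} (ii) and \eqref{Fmut}, the resulting family of positions is the same as the one at the end of the path. Hence so is the resulting chart. \qed

\section{Wild automorphisms of Poisson tori}
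\label{pois}

\subsection{}
\label{4.1}
Let $N \geq 4$. Dividing $\om$ by the greatest common divisor of its values, and replacing $q$ by the corresponding power, does not change the groups under consideration. A change of basis changes degrees by a bounded factor. By the structure theorem for skew-symmetric forms we may therefore assume that
\[
\Ga = (\Zset e_1 \oplus \Zset e_2) \oplus \Ga', \qquad \om(e_1,e_2) = 1,
\]
where the sum is orthogonal and $\Ga'$ has basis $e_3, \ldots, e_N$. Put $x = X_1$, $y = X_2$, $z = X_3$ and $\La = \Zset e_1 \oplus \Zset e_2 \oplus \Zset e_3$. Define $H$ and $S$ by \eqref{HS}.

For a nonzero scalar $u$ consider the automorphism
\begin{equation}
\label{beta}
\beta_u = \mu_{ux} \, \mu_{uxy} \, \mu_{u/x}
\end{equation}
of the field of rational functions in $x$ and $y$. Direct computation gives
\[
\beta_u(x) = x + \frac{u x^2 y}{1+ux}, \qquad
\beta_u(y) = \frac{y(1+uH+u^2)}{(1+ux+uxy)^2}.
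\]
Since $x^2 y = Hx - x^2 - 1$, it follows that $\beta_u$ fixes $H$ and acts on $x$ by the M\"obius transformation $1+uS$. The functions $x$ and $H$ generate the field, so the automorphisms $\beta_u$ commute with each other.

Let $\kappa$ be a field and $d$ an integer not divisible by $\charr \kappa$. Let $\psi_d$ be the automorphism of $\kappa(\La)$ which fixes $H$ and $z$ and acts on $x$ by $(1+zS^d)^d$. Over an algebraic closure of $\kappa(z)$ we have
\begin{equation}
\label{roots}
1 + zS^d = \prod_{j=1}^d (1+u_j S), \qquad \psi_d = \prod_{j=1}^d \beta_{u_j}^{\, d},
\end{equation}
where $u_1, \ldots, u_d$ are the roots of $(-u)^d = -z$. Put $\Delta = \det(1+zS^d)$, and extend $\psi_d$ to an automorphism $\phi_d$ of $\kappa(\Ga)$ by
\[
\phi_d(X^a) = X^a \Delta^{-\om(e_3,a)}, \qquad a \in \Ga'.
\]

\begin{lemma}
\label{lpois}
The automorphism $\phi_d$ is Poisson.
\end{lemma}

\begin{proof}
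For $f \in \kappa(x,y)$ we have
\[
u \partial_u \beta_u(f) = - \{ \log (1+uH+u^2), \beta_u(f) \}.
\]
It suffices to check this for $f = H$, where both sides vanish, and for $f = x$, where both equal $ux^2y/(1+ux)^2$. Since $z \partial_z u_j = u_j/d$, Eq. \eqref{roots} gives $z \partial_z \psi_d(f) = -\{\log \Delta, \psi_d(f)\}$. This says that $\{\phi_d(X^a), \phi_d(f)\} = 0$ for $a \in \Ga'$. The bracket on $\kappa(x,y)$ is preserved because $\psi_d$ is a product of mutations with constants algebraic over $\kappa(z)$. In the bracket of $\phi_d(X^a)$ and $\phi_d(X^b)$ with $a,b \in \Ga'$, the two terms involving $z\partial_z \Delta$ cancel.
\end{proof}

Theorem \ref{tp} follows by applying the next result to the powers of $\phi_d$.

\begin{theorem}
\label{tmain}
Let $n \geq 1$ and $d \geq 4$, with $d$ not divisible by $\charr \kappa$. Let $\phi$ be an automorphism of $\kappa(\Ga)$ which restricts to $\psi_d^n$ on $\kappa(\La)$ and satisfies $\phi(X^a) \in \kappa(\La) X^a$ for all $a \in \Ga$.

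{\rm (i)} The automorphism $\phi$ is not tame.

{\rm (ii)} For every $r$ there is a number $d_0$, depending only on $r$ and $\om$, with the following property. If $\charr \kappa = 0$ and $d > d_0$, then $\phi$ is not in the group generated by the tame automorphisms and the Poisson automorphisms of degree at most $r$.
\end{theorem}

The proof is in \S \ref{4.3}.

\subsection{}
\label{4.2}
We first regard $\psi_d$ as an automorphism of $K(x,y)$ over $K = \kappa(z)$. In this subsection tameness and degrees refer to the variables $x, y$ and the base field $K$.

\begin{proposition}
\label{ptwo}
For $n$ and $d$ as in Theorem \ref{tmain}, the automorphism $\psi_d^n$ is not tame over $K$. If $\charr \kappa = 0$ and $4r<d$, it is not in the group generated by the tame automorphisms and the Poisson $K$-automorphisms of degree at most $r$.
\end{proposition}

\begin{proof}
Let $L$ be an algebraic closure of $K$. The group $G = \Aut(L/K)$ acts on $L(x,y)$ through the coefficients. It permutes the $d$ distinct roots $u_j$ transitively, and $u_i u_j \neq 1$ for all $i,j$. We apply Section \ref{tame} to the lattice $\Zset^2$.

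Suppose that a factorization exists. Then $M_0$ is joined to $\psi_d^n(M_0)$ by a chain of charts, each generated over $L^*$ by $G$-invariant functions, in which every step is of one of two kinds:
\begin{enumerate}
\item[(a)] mutation at all the positions in one $G$-orbit;
\item[(b)] a path which changes fewer than $d$ cluster variables.
\end{enumerate}
Indeed, an elementary automorphism over $K$ gives a sequence of steps (a), by factoring $f$ over $L$. In characteristic zero, a Poisson automorphism of $L(x,y)$ is tame over $L$ by Blanc's theorem \cite[Theorem 1]{Bl}, which passes from $\Cset$ to $L$ by the Lefschetz principle. If it or its inverse has degree at most $r$, it gives a step (b) by Corollary \ref{cchart} (ii).

The group $G$ permutes the stacks on $M_0$, preserving the numbering within them. We take $I$ to be $G$-stable, so that $G$ acts on the cluster algebra. By Corollary \ref{cchart} (i), the clusters of the charts in our chain are $G$-stable.

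Denote by $1$ and $2$ the top nodes at the positions $y$ and $x^{-2}y^{-1}$ of $M_0$, and by $O$ the set of top nodes at $u_1 x, \ldots, u_d x$. Put $J = \{1,2\} \cup O$. Then
\begin{equation}
\label{BJ}
b_{12} = 2, \qquad b_{2j} = b_{j1} = 1, \qquad b_{jj'} = 0 \qquad (j,j' \in O).
\end{equation}
Define $\theta \in \Zset^I$ by $\theta_1 = \theta_2 = d$, $\theta_j = 2$ for $j \in O$, and $\theta_i = 0$ for $i \notin J$. The corresponding product of positions is a scalar. Hence $\theta$ defines a grading as in \S \ref{2.2}.

{\em Step 1. The cluster of $\psi_d^n(M_0)$ contains a variable of negative degree.}

Call the nodes $1,2$ {\em inner}, and call the top $nd$ nodes at each $u_j x$ {\em outer}. Take an outer node which is on top of the stack at $ux$, and follow the path \eqref{beta}. The three mutations move, in turn, this node, node $1$ and node $2$. To see this, identify the lattices of successive charts by means of the automorphisms in \eqref{beta}. Formula \eqref{Ymut} gives the following table.
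\[
\begin{array}{l|cccc}
 & \mbox{chosen node} & \mbox{node } 1 & \mbox{node } 2 & \mbox{other outer nodes} \\ \hline
\mbox{at the start} & ux & y & x^{-2}y^{-1} & u'x \\
\mbox{after } \mu_{ux} & u^{-1}x^{-1} & uxy & x^{-2}y^{-1} & u'x \\
\mbox{after } \mu_{uxy} & y & (uxy)^{-1} & ux^{-1} & u'x \\
\mbox{after } \mu_{u/x} & y & x^{-2}y^{-1} & u^{-1}x & u'x
\end{array}
\]
At every stage the inner and outer nodes lie above all other nodes. When node $1$ or $2$ is due to move, no other inner or outer node shares its position, so it is on top.

Thus the initial arrangement is reproduced on $\beta_u(M_0)$. The chosen node and node $1$ are now the inner ones, and node $2$ has become an outer node at $u^{-1}x$. Since $u_i u_j \neq 1$, it does not cover any unused outer node. We can therefore use each of the $nd^2$ original outer nodes once. By \eqref{roots} we end at $\psi_d^n(M_0)$.

The remaining nodes keep degree $0$ throughout. The exchange relation at the chosen node shows that the two inner variables have the same degree $k$. It also shows that the next inner variables have degree $k-m$, where $m$ is the degree of the chosen node. The final degree is therefore $d - 2|O| = -d$.

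{\em Step 2. Good clusters have only variables of positive degree.}

Here we work in the cluster algebra of $B_J$. A cluster is {\em good} if it is obtained from the initial one by mutations at the orbits $\{1\}$, $\{2\}$ and $O$. Such mutations preserve the $G$-invariance of the matrix and the vanishing of its entries within $O$. So the matrix is described by
\[
(s_1,s_2,s_3) = (\sqrt{d}\, b_{2j}, \, \sqrt{d}\, b_{j1}, \, b_{12}), \qquad j \in O.
\]
We claim that, up to a common sign,
\[
s_1, s_2, s_3 \geq 2, \qquad s_1^2 + s_2^2 + s_3^2 - s_1 s_2 s_3 = 4 .
\]
This is the Markov type argument of \cite{BBH}. The claim holds for \eqref{BJ} because $d \geq 4$. Up to a common sign, mutation at an orbit replaces one entry, say $s_1$, by $s_1' = s_2 s_3 - s_1$. This preserves the equation, and
\[
s_1 + s_1' \geq 4, \qquad (s_1-2)(s_1'-2) = (s_2-s_3)^2 \geq 0 .
\]
So $s_1' \geq 2$, and the claim follows.

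Since $b_{12}$, $b_{2j}$ and $b_{j1}$ have the same sign, the homogeneity of the exchange relations forces the degrees of the three orbits to have the same sign. Each mutation retains two of these degrees, so they stay positive.

{\em Step 3. The projections of the clusters in the chain are good.}

For a chart $M$ in the chain, let $C(M) \subset \Rset^I$ be the cone of its cluster. Let $\ol{C}(M) \subset \Rset^J$ be the cone assigned to it by Theorem \ref{tcl} (iv). Both are $G$-stable. We show by induction that $\ol{C}(M)$ is the cone of a good cluster. This is clear for $M_0$. Assume it for $M$, so that $G$ has three orbits on the rays of $\ol{C}(M)$, of sizes $1$, $1$ and $d$. Let $M'$ be the next chart. The common face $\ol{C}(M) \cap \ol{C}(M')$ is spanned by a union of orbits.

In a step (a), the variables which are replaced form one $G$-orbit. So $C(M) \cap C(M')$ meets $(\Rset^I)^G$ in a cone of codimension one. The projection of $(\Rset^I)^G$ to the three-dimensional space $(\Rset^J)^G$ is surjective. Hence the common face contains at least two of the three orbits. By Theorem \ref{tcl} (iii), $\ol{C}(M')$ is obtained by mutations within the third orbit. The matrix vanishes on that orbit, so these mutations commute. By $G$-stability, either all of its nodes are mutated or none is.

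In a step (b), the cone $C(M) \cap C(M')$ has codimension less than $d$. So does its projection to $\Rset^J$, a space of dimension $d+2$. Hence the common face has at least three rays, and it contains the orbit of size $d$. By Theorem \ref{tcl} (iii), $\ol{C}(M')$ is obtained by mutations at $1$ and $2$. This completes the induction.

Since $\theta$ is supported on $J$, Steps 2 and 3 show that $\langle g, \theta \rangle \geq 0$ on $C(M)$ for every chart in the chain. This contradicts Step 1.
\end{proof}

\subsection{}
\label{4.3}
{\em Proof of Theorem \ref{tmain}}. We pass from $\kappa(\Ga)$ to $\kappa(\La)$ by taking residues. Fix a homomorphism $w \colon \Ga \to \Rset$ with kernel $\La$, and a total order on $\Ga$ which refines it. The monomial valuation $\nu_w$ has residue field $\kappa(\La)$. Let $\GG$ be the group of automorphisms preserving $\nu_w$, and write $\ol{\sig}$ for the action of $\sig \in \GG$ on the residue field. Poisson automorphisms in $\GG$ induce Poisson automorphisms. The hypotheses give $\phi \in \GG$ and $\ol{\phi} = \psi_d^n$.

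For $\sig$ and $A$ as in Lemma \ref{llow}, define $\sig^\natural$ by $\sig^\natural(X^a) = \sig(X^{A^{-1}a})$. The lowest term of $\sig^\natural(X^a)$ is a multiple of $X^a$, so $\sig^\natural \in \GG$.

Suppose that $\phi$ is a product of monomial and elementary automorphisms and, in case (ii), Poisson automorphisms of degree at most $r$. We may omit inverses after enlarging $r$, because the degree of a birational map bounds that of its inverse. Move monomial factors to the right, one generator at a time. This expresses $\phi$ as a product of automorphisms
\[
\rho = (m \sig m^{-1})^\natural,
\]
with $m$ monomial and $\sig$ one of the generators, followed by a monomial automorphism. The last factor lies in $\GG$ because all the others do. We examine the residues of the factors. We let $\Aut(K/\kappa)$ act on $K(x,y)$ through the coefficients.

A monomial automorphism in $\GG$ preserves $\La$ and its radical $\Zset e_3$. So its residue is the product of an element of $\Aut(K/\kappa)$ and a monomial automorphism over $K$.

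If $\sig$ is elementary, then so is $m \sig m^{-1}$, say with data $\ga$ and $f$. When $\ga \notin \La$, the initial form of $f(X^\ga)$ is a monomial, and $\ol{\rho}$ is monomial. When $\ga \in \La$, the automorphism $m \sig m^{-1}$ lies in $\GG$, and its residue is its restriction to $\kappa(\La)$. This restriction is trivial if $\ga = \pm e_3$. Otherwise it is elementary over $K$, since $X^\ga$ is a power of $z$ times a power of a primitive monomial in $x, y$.

Finally let $\charr \kappa = 0$, and let $\sig$ be Poisson of degree at most $r$. Then $\ol{\rho}$ preserves the Poisson center $K$. Below, {\em bounded} means bounded in terms of $r$ and $\om$. The automorphism $m \sig m^{-1}$ has degree at most $r$ in a basis of $\Ga$ with the same Gram matrix as the original one. Call a vector {\em short} if its coordinates in this basis have absolute value at most $r$. The values of $\om$ on short vectors are bounded, and so are the entries of $A^{\pm 1}$ in this basis. The initial form for $\nu_w$ of a polynomial of degree at most $r$ is its lowest term times a Laurent polynomial whose exponents are short vectors of $\La$. Hence, for $a \in \La$, the function $\ol{\rho}(X^a) X^{-a}$ is a product of such Laurent polynomials and their inverses. If $a$ is short, the number of factors is bounded. There are two cases.

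Suppose that $\om$ vanishes on the short vectors of $\La$. Their images in $\La/\Zset e_3$ then lie on a line. After a monomial change of $x$ and $y$ we have $\ol{\rho}(x) \in K(x)$ and $\ol{\rho}(y) \in K(x) y$. Preservation of the bracket gives $x \partial_x \ol{\rho}(x) = \ol{\rho}(x)$, so $\ol{\rho}(x) \in K^* x$. Thus $\ol{\rho}$ is tame over $K$, up to an element of $\Aut(K/\kappa)$.

Suppose that $\om(a,b) = e > 0$ for some short $a,b \in \La$. As $e$ is bounded, a monomial change of $x$ and $y$ makes the images of $a$ and $b$ in $\La/\Zset e_3$ bounded. The images of all short vectors of $\La$ are then bounded, since their pairings with $a$ and $b$ are. Hence $\ol{\rho}(X^a)$ and $\ol{\rho}(X^b)$ have bounded degree in $x,y$. Up to powers of $z$, the functions $x^e$ and $y^e$ are monomials in $X^a, X^b$ with bounded exponents. So $\ol{\rho}(x)$ and $\ol{\rho}(y)$ have degree at most some bounded number $r'$.

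Conjugation by $\Aut(K/\kappa)$ preserves tameness and degrees over $K$, and $\psi_d^n$ is $K$-linear. We can therefore cancel all factors from $\Aut(K/\kappa)$. In case (i) we find that $\psi_d^n$ is tame over $K$. In case (ii) it is a product of tame automorphisms and Poisson $K$-automorphisms of degree at most $r'$. With $d_0 = 4r'$, both conclusions contradict Proposition \ref{ptwo}. \qed

\section{Wild automorphisms of quantum tori}
\label{quant}

\subsection{}
\label{5.1}
We keep the normalization of \S \ref{4.1}, so that $xy = qyx$ in $\DD$. Let $\DD_\La$ be the division subalgebra generated by $x,y,z$. The formulas \eqref{HS} and \eqref{beta} define $H \in \TT$, a matrix $S$ over $\KK[H]$, and automorphisms $\beta_u$ of the division algebra of the quantum plane.

Let $\Psi(t) \in \KK[[t]]$ be the solution of $\Psi(t) = (1+t) \Psi(qt)$ with $\Psi(0) = 1$. For a central variable $u$, conjugation by
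\[
Q(u) = \Psi(ux) \Psi(uxy) \Psi(u x^{-1})
\]
is $\beta_u$. The commutation relation gives
\begin{align*}
\Psi(uxy) (1+ux^{-1}) &= (1+uxy+ux^{-1}) \Psi(quxy), \\
\Psi(ux) (1+uxy+ux^{-1}) &= (1+uH+u^2) \Psi(qux).
\end{align*}
Hence we have Baxter's equation
\begin{equation}
\label{TQ}
Q(u) = (1+uH+u^2) \, Q(qu).
\end{equation}
It determines the coefficients of $Q(u)$ recursively, so $Q(u) \in \KK[H][[u]]$. In particular, the automorphisms $\beta_u$ commute.

Let $d$ be an integer not divisible by $\charr \KK$. With $u_j$ as in \eqref{roots}, put
\[
R_0(z) = \prod_{j=1}^d Q(u_j), \qquad R(z) = \prod_{i=0}^{d-1} R_0(q^i z).
\]
These series lie in $\KK[H][[z]]$, because $R_0$ is symmetric in the $u_j$. Eq. \eqref{TQ} gives $R_0(z) = \det(1+zS^d) R_0(q^d z)$, and therefore
\begin{equation}
\label{Req}
R(z) = \det(1+zS^d) \, R(qz).
\end{equation}

Embed $\DD$ in its completion for the $z$-adic valuation, which contains $R(z)$. Conjugation by $R(z)$ acts on $x$ and $y$ as the product of the $d^2$ commuting automorphisms $\beta_u$, where $u$ runs over the roots of
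\begin{equation}
\label{qroots}
(-u)^d = -q^i z, \qquad 0 \leq i < d.
\end{equation}
This product is invariant under the Galois group of the splitting field of these equations over $\KK(z)$, so it preserves $\DD_\La$. For $a \in \Ga'$, conjugation takes $X^a$ to $X^a R(q^{\om(e_3,a)} z) R(z)^{-1}$, which lies in $\DD_\La X^a$ by \eqref{Req}. The same arguments apply to $R(z)^{-1}$. Thus conjugation by $R(z)$ restricts to an automorphism $\Phi_d$ of $\DD$, and
\begin{equation}
\label{Phi}
\Phi_d(X^a) \in \DD_\La X^a \qquad \mbox{for all} \; a \in \Ga.
\end{equation}

The following statement implies Theorem \ref{tq}. It is proved in \S \ref{5.3}.

\begin{theorem}
\label{tPhi}
Let $d \geq 4$ be an integer not divisible by $\charr \KK$. Then $\Phi_d^n$ is wild for all $n \neq 0$. If $\charr \KK = 0$ and $d > d_0$, with $d_0$ as in Theorem \ref{tmain}, then $\Phi_d$ is not in the group generated by the tame automorphisms and the automorphisms of degree at most $r$.
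\end{theorem}

\subsection{}
\label{5.2}
The proof uses a reduction in which $q$ becomes a root of unity. Consider a valuation ring $\OO$ of $\KK$ with maximal ideal $\mathfrak{m}$ and residue field $\kappa$. Assume that $q \in \OO^*$ and that its residue has odd prime order $\ell$, where $\ell \nmid \det \om$. The minimum of the valuations of the coefficients is a valuation on $\TT$, and it extends to $\DD$. Denote its valuation ring by $\OO_\DD$. The residue division algebra is the division algebra of the quantum torus over $\kappa$. Its center is $\kappa(X_1^\ell, \ldots, X_N^\ell)$, which we identify with $\kappa(\Ga)$ by sending $(X^a)^\ell$ to $X^a$.

An automorphism $\sig$ of $\DD$ which preserves this valuation induces an automorphism $\sig_\ell$ of the center $\kappa(\Ga)$. The map $\sig \mapsto \sig_\ell$ is a homomorphism. Inner automorphisms preserve the valuation and lie in its kernel.

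\begin{proposition}
\label{pred}
Given finitely many automorphisms of $\DD$ and a positive integer $k$ not divisible by $\charr \KK$, one can choose $\OO$ and $\ell > k$ so that $k \in \OO^*$ and the given automorphisms preserve the valuation. Moreover, for each of them:

{\rm (i)} $\sig_\ell$ is Poisson;

{\rm (ii)} if $\sig$ has degree at most $r$, then so does $\sig_\ell$;

{\rm (iii)} if $\sig$ is monomial or elementary, then so is $\sig_\ell$, with the same matrix or direction.
\end{proposition}

\begin{proof}
For each given $\sig$ write $\sig(X_i) = a_i b_i^{-1}$, with polynomials of the smallest possible degree. Let $\mathcal{A} \subset \KK$ be the subring generated by the following elements and their inverses: $k$, $q$, $q-1$, the nonzero coefficients of the $a_i$ and $b_i$, and those of the numerators and denominators of the functions $f$ defining the elementary automorphisms in our list.

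The element $q^\ell - 1$ is a nonunit of $\mathcal{A}$ for all large primes $\ell$. In characteristic zero this holds because the equation $s+t=1$ has only finitely many solutions in units of a finitely generated domain \cite{La}. In characteristic $p$, the element $q$ is transcendental over $\mathbb{F}_p$, so only finitely many irreducible polynomials in $q$ become units in $\mathcal{A}$. The claim follows since the polynomials $(q^\ell-1)/(q-1)$ are pairwise coprime. Choose such an $\ell > \max(2, k, |\det \om|)$ and a valuation ring $\OO \supseteq \mathcal{A}$ with $h := q^\ell - 1 \in \mathfrak{m}$. The residue of $q$ has order $\ell$, and in particular $\ell \neq \charr \kappa$.

The elements $\sig(X^a)$ are units of $\OO_\DD$. The exponents of their lowest terms survive reduction, and they are distinct by Lemma \ref{llow}. So their residues are linearly independent over $\kappa$, and $\sig$ preserves the valuation.

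(i) Let $C$ be the ring of all $f \in \OO_\DD$ such that $[f, \OO_\DD] \subseteq h \OO_\DD$. It contains $\OO$ and the $X_i^\ell$, and it is closed under inversion of units of $\OO_\DD$. So it maps onto the center $\kappa(\Ga)$. For $f,g \in C$ consider the residue of $h^{-1}[f,g]$. It depends only on the residues of $f$ and $g$. Indeed, if $f = c f_0$ with $c \in \mathfrak{m}$ and $f_0 \in \OO_\DD$, then $h^{-1}[f,g] \in c\, \OO_\DD$. We obtain a biderivation of $\kappa(\Ga)$ which is preserved by $\sig_\ell$. Since $(q^{\ell^2 j} - 1)/h \equiv \ell j$ modulo $\mathfrak{m}$, it is $\ell$ times the Poisson bracket.

(ii) Take determinants of left multiplications on the residue division algebra, which has dimension $\ell^N$ over $\kappa(\Ga)$. The determinants of $a_i$ and $b_i$ are polynomials of degree at most $r \ell^{N-1}$ in the generators of $\kappa(\Ga)$. As $\sig_\ell(X_i)$ is the residue of $(a_i b_i^{-1})^\ell$, we get
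\[
\sig_\ell(X_i)^{\ell^N} = (\det a_i / \det b_i)^\ell .
\]
Hence $\sig_\ell(X_i)$ has degree at most $r$.

(iii) This is clear for monomial automorphisms. If $\ga^\vee(a) = 1$, then $\om(\ga,a)$ divides $\det \om$ and is prime to $\ell$. So after reduction
\begin{equation}
\label{norm}
(X^a f(X^\ga))^\ell = (X^a)^\ell \prod_{i=0}^{\ell-1} f(q^i X^\ga),
\end{equation}
and the product is a rational function of $(X^\ga)^\ell$.
\end{proof}

\subsection{}
\label{5.3}
{\em Proof of Theorem \ref{tPhi}}. Apply Proposition \ref{pred} to a finite set which contains $\Phi_d$, with $k$ divisible by $d$. We first identify the reduction of $\Phi_d$.

By \eqref{Phi}, it takes $X^a$ into $\kappa(\La) X^a$, and it fixes $z$. To find its action on $x$ and $y$, extend the valuation from $\KK(z)$ to the splitting field of \eqref{qroots}, and reduce the quantum plane over that field. By \eqref{norm}, and because $\ell$ is odd, the quantum automorphism $\beta_u$ reduces to the commutative automorphism $\beta_{u^\ell}$. For each $i$, the $\ell$-th powers of the roots of \eqref{qroots} reduce to the $d$ distinct roots of $(-u)^d = -z^\ell$, since $\ell$ is prime to $d$. Under our identification $z^\ell$ becomes $z$. Thus $(\Phi_d)_\ell$ restricts to $\psi_d$ on $\kappa(\La)$, and its positive powers satisfy the hypotheses of Theorem \ref{tmain}.

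Suppose that $\Phi_d^n$ is tame for some $n \geq 1$, and include its monomial and elementary factors in the finite set. Then $(\Phi_d)_\ell^n$ is tame, which contradicts Theorem \ref{tmain} (i).

Now let $\charr \KK = 0$, and suppose that $\Phi_d$ is a product of tame automorphisms, automorphisms of degree at most $r$, and inverses of the latter. Include all the noninner factors and their inverses in the finite set. Reduction gives a factorization of $(\Phi_d)_\ell$ into monomial and elementary automorphisms, Poisson automorphisms of degree at most $r$, and their inverses. The number of factors, their matrices and directions, and bounds for the degrees of all factors and their inverses do not depend on $k$. The existence of such a product satisfying the hypotheses of Theorem \ref{tmain} with $n=1$ is therefore a single first-order property of the field $\kappa$. For every $k$ divisible by $d$, it holds in some field in which $k$ is invertible. By the compactness theorem it holds in a field of characteristic zero. For $d > d_0$ this contradicts Theorem \ref{tmain} (ii). \qed

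\end{document}
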